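# Limit categories and quasi-BPS categories for arbitrary local surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toda proved that the limit category of pure one-dimensional sheaves on a smooth surface $S$ is compactly generated and decomposes into quasi-BPS categories, provided $-K_S$ is nef. We remove this hypothesis. We define quasi-BPS categories for every local surface $X=\mathrm{Tot}(\omega_S)$ and prove the two semiorthogonal decompositions that Toda conjectured for them.

## 1. Introduction

Let $S$ be a smooth quasi-projective surface over an algebraically closed field $k$ of characteristic zero, and let $X=\mathrm{Tot}(\omega_S)$. Fix a stability condition $\sigma$ given by a rational class $B+iH$ with $H$ ample. For a nonzero effective compact curve class $\beta$, put, as in [T1],
$$\mu(\beta,\chi)=\frac{\chi+(K_S/2-B)\beta}{H\beta},\qquad \chi_\beta=\chi+\tfrac12\beta(K_S+\beta),$$
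$$D(\beta,w)=\mu(\beta,w)H+\tfrac\beta2+B .$$
Then $D(\beta,w)\cdot\beta=w_\beta$. A $\mathbb Q$-divisor class $D$ defines a function on graded sheaves,
$$\delta_D\Big(\bigoplus_m F_m\Big)=\sum_m m\,D\cdot[F_m].$$

Let $\mathfrak M_S(\beta,\chi)$ be the derived stack of compactly supported pure one-dimensional sheaves of class $(\beta,\chi)$. Its ind-limit category $\operatorname{IndL}(\mathfrak M_S(\beta,\chi))_{\delta_D}$ is recalled in §3.1. For $D=D(\beta,w)$, its category of compact objects is denoted $\operatorname L(\mathfrak M_S(\beta,\chi))^\sigma_{w_\beta}$.

Let $\mathcal P(\beta,\chi,w)$ be the set of integral partitions $(\beta,\chi,w)=\sum_{i=1}^l(\beta_i,\chi_i,w_i)$ with
$$\mu(\beta_i,w_i)=\mu(\beta,w),\qquad \mu(\beta_1,\chi_1)>\dots>\mu(\beta_l,\chi_l).$$
Order it by decreasing values of $o=\sum_i (H\beta_i)\,\mu(\beta_i,\chi_i)^2$, breaking ties arbitrarily. In a semiorthogonal decomposition there are no morphisms from right to left.

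### Known results

Pădurariu and Toda [PT] introduced limit categories. For Higgs bundles, they proved compact generation and a decomposition into quasi-BPS categories. Toda extended this to a class of symmetric stacks [T2], and deduced it for surfaces with $-K_S$ nef [T1, Theorem 1.2]. To my knowledge this is the best previous result.

That proof needs $\operatorname{Hom}(F_1,F_2\otimes\omega_S)=0$ for semistable sheaves with $\mu(F_1)>\mu(F_2)$. This already fails for $\mathcal O_C(1)$ and $\mathcal O_C$ on a $(-3)$-curve $C$.

Bu, Pădurariu and Toda [BPT] decomposed the category of coherent sheaves on a symmetric quasi-smooth stack with a good moduli space. Toda's window theorem for DT categories [T4] also assumes a good moduli space. Semistable sheaves on $X$ can push forward to unstable sheaves on $S$, so this assumption is not available in general.

For general $S$, compact generation, the existence of quasi-BPS categories of $X$, and the two decompositions below are conjectured in [T1, Conjectures 6.2 and 6.4].

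### New results

Let $\mathcal N^{ss}_{(\beta,\chi)}$ be the stack of semistable sheaves on $X$, and let $\mathrm{DT}(\mathcal N^{ss}_{(\beta,\chi)})$ be its $\mathbb G_m$-equivariant DT category [T3]. In §3.1 we define subcategories $\mathbb T^\pm_X(\beta,\chi)_w$ of its weight $w$ part. They equal Toda's $\mathbb T_S^\pm(\beta,\chi)^\sigma_w$ when $-K_S$ is nef.

**Theorem A.** *For every smooth quasi-projective surface $S$ and every $D$, the category $\operatorname{IndL}(\mathfrak M_S(\beta,\chi))_{\delta_D}$ is compactly generated. There is a semiorthogonal decomposition*
$$\operatorname L(\mathfrak M_S(\beta,\chi))^\sigma_{w_\beta}=\Big\langle\ \bigotimes_{i=1}^l\mathbb T_X^+(\beta_i,\chi_i)_{w_{i,\beta_i}}\ \Big\rangle_{\mathcal P(\beta,\chi,w)} .$$

**Theorem B.** *For every smooth quasi-projective surface $S$, there is a semiorthogonal decomposition*
$$\mathrm{DT}(\mathcal N^{ss}_{(\beta,w)})_{-\chi_\beta}=\Big\langle\ \bigotimes_{i=1}^l\mathbb T_X^-(\beta_i,w_i)_{-\chi_{i,\beta_i}}\ \Big\rangle_{\mathcal P(\beta,\chi,w)} .$$

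Theorem A proves [T1, Conjecture 6.4]. Theorem B is the decomposition predicted in [T1, Conjecture 6.2]. We also obtain Hecke actions without nefness (Corollary 7.1). We do not address the clause of Conjecture 6.2 that compares $\mathrm{DT}$ with a quotient of $\operatorname{IndCoh}$, nor the conjectural equivalence between the categories in Theorems A and B.

The method is to impose the weight condition on microstalks, that is, at sheaves on $X$. The main new step is a convexity statement, Lemma 4.1, which replaces the use of good moduli spaces.

Several ideas are borrowed. Section 4 follows the window method of [Te, HL1, BFK]. The induction on a norm in §5 comes from [ŠV, BPT]. The passage to the limit in §7 is that of [DG2, PT]. The compatibility of Hall products with singular supports is due to Toda [T5].

## 2. Microstalks

All functors are derived, $\mathbb D=\mathcal Hom(-,\mathcal O)$, and $T$ denotes a torus. For a virtual $\mathbb G_m$-representation, $c_1$ is the sum of the weights. A *periodic complex* is a $\mathbb Z/2$-graded complex of equivariant vector bundles. If its fibre at a point is acyclic, it is contractible near that point.

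### 2.1. Definition and basic properties

Our derived stacks $\mathfrak X$ are quasi-smooth. Zariski locally they have the form $U/\mathrm{GL}$, where $U^{\rm cl}$ is quasi-projective with a linearized ample bundle. Let $\operatorname{Sing}\mathfrak X$ be the stack of pairs $(x,\xi)$ with $\xi\in H^{-1}(\mathbb L_x)$. Each $E\in\operatorname{Coh}\mathfrak X$ has a closed conical singular support $SS(E)\subset\operatorname{Sing}\mathfrak X$ [AG].

A *$T$-point* is a map from $BT$, and a *graded point* is a $\mathbb G_m$-point. A $T$-point of $U/\mathrm{GL}$ is given by a homomorphism $T\to\mathrm{GL}$ and a fixed point $x\in U$.

Such a point has a *chart*. This is an invariant affine neighbourhood $W\subset U$, presented as the derived zero locus of an equivariant map $s\colon A\to V$, with $A$ smooth affine and $V$ a representation. To obtain one, embed a neighbourhood equivariantly, lift a homogeneous basis of the conormal space, and shrink. By cutting down $A$, one can arrange $ds_x=0$. With $\mathfrak g=\operatorname{Lie}\mathrm{GL}$,
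$$[\mathbb T_x]=[T_xA]-[V]-[\mathfrak g].\tag{2.1}$$

A *regularization* of $x$ is a quasi-smooth map $r\colon V[-1]/T\to\mathfrak X$ extending $x$ [PT]. Here $V[-1]$ is the spectrum of the exterior algebra $\Lambda V^\vee$, with generators in degree $-1$. A chart gives the regularization $W\times_Ax$.

Let $z=(x,\xi)$ be a $T$-point of $\operatorname{Sing}\mathfrak X$. Through $r$, the covector $\xi$ is an invariant element of $V^\vee$. Represent $r^*E$ by a finite-dimensional dg $\Lambda V^\vee$-module $M$, and set
$$m_z^V(E)=H(M,d+\xi),\qquad c_z(E)=\frac{\operatorname{ch}_T m^V_z(E)}{\operatorname{ch}_T\Lambda V^\vee}.$$
Both characters are taken *without signs*. The microstalk $m^V_z$ is a cohomological functor, since it is computed by $(M((u)),d+u\xi)$ with $\deg u=2$.

For $T=\mathbb G_m$, let $\deg c_z(E)$ be the degree of this rational function, with $\deg0=-\infty$. In an exact triangle, the degree of each term is at most the maximum of the other two.

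In a chart, $E$ is a bounded complex of vector bundles on $A$ with an action of $\Lambda V^\vee$ such that $[d,\xi]=\xi\circ s$. The operator $d+\xi$ defines the Koszul dual matrix factorization $\mathcal K_E$ (cf. [I]) of
$$f(a,\xi)=\xi(s(a))\quad\text{on}\quad Y=A\times V^\vee.$$
We have $\operatorname{Crit}f=\operatorname{Sing}W$, and the fibres of $\mathcal K_E$ there compute the microstalks. At the other points of $f^{-1}(0)$ the fibres are acyclic, as one sees by differentiating $(d+\xi)^2=f$.

**Lemma 2.1.**

(a) $c_z(E)$ does not depend on $r$ and is unchanged by rescaling $\xi$. It is nonzero exactly when $z\in SS(E)$.

(b) $c_z(\mathbb DE)(t)=c_z(E)(t^{-1})$. Moreover $c$ is multiplicative for exterior products, and tensoring with a line bundle multiplies it by the character of the fibre.

(c) If $q$ is quasi-smooth, then $c_{(y,q^*\zeta)}(q^*G)=c_{(q(y),\zeta)}(G)$. At covectors not of the form $q^*\zeta$, the function $c(q^*G)$ vanishes.

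(d) $\deg c_z(E)$ is upper semicontinuous in the graded point $z$. On a quasi-compact family of $T$-points, $c_z(E)$ takes finitely many values.

*Proof.* Take a chart $s\colon A\to V_0$ with $ds_x=0$. By smoothness and linear reductivity, $r$ lifts to $W$, and the resulting map $V[-1]\to A$ is equivariantly homotopic to the constant map. So $r$ factors through $V_0[-1]$, by an injection $V_0^\vee\subset V^\vee$.

For an invariant complement $V_1^\vee$ we get $M=M_0\otimes\Lambda V_1^\vee$. If $\xi\in V_0^\vee$, then $m^V=m^{V_0}\otimes\Lambda V_1^\vee$. Otherwise $(M,d+\xi)$ is acyclic. This proves independence of $r$. It also proves (c), since $q\circ r$ is a regularization.

A rescaling of $\xi$ is absorbed by the cohomological grading. The last claim of (a) is the pointwise description of singular support [AG, §6].

Part (b) follows from the Künneth formula and the isomorphism $\operatorname{Hom}_{\Lambda V^\vee}(M,\Lambda V^\vee)\cong M^*\otimes\det V^\vee$, valid up to shift.

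For (d), decompose $\mathcal K_E$ into its finitely many weight summands on the fixed locus of $\operatorname{Crit}f$. Each has finite rank, and acyclicity of its fibres is an open condition. ∎

### 2.2. Weight estimates

We use the following standard filtration [Te, §2]. Let $Z$ be a fixed component of a smooth $\mathbb G_m$-variety, with normal bundle $N$ and closed attracting set $Z^+$. For a periodic complex $K$, the local cohomology $R\Gamma_{Z^+}(K)$ has a filtration, finite in each weight, whose associated graded is, up to shift,
$$R\Gamma\Big(Z,\ K|_Z\otimes\det N^{<0}\otimes\operatorname{Sym}\big(N^{<0}\oplus(N^{>0})^\vee\big)\Big).\tag{2.2}$$
One filters by the order of pole along $Z^+$ and the order of vanishing along $Z$. All generators of the symmetric algebra have negative weight.

**Lemma 2.2.** Let $N$ be a $\mathbb G_m$-representation with negative weights. Let $K$ be a periodic complex on $N$ whose only non-acyclic fibre is at $0$. If $a$ and $b$ are the smallest and largest weights of $H(K|_0)$, then $b-a\ge-c_1(N)$.

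*Proof.* By (2.2) for the inverse action, the weight $a$ occurs in the cohomology of $R\Gamma(K)$. By (2.2) for the given action, the weights of $R\Gamma(K)=R\Gamma_{\{0\}}(K)$ are at most $b+c_1(N)$. ∎

**Lemma 2.3.** Let $p\colon\mathfrak Y\to\mathfrak X$ be projective, let $G\in\operatorname{Coh}\mathfrak Y$, and let $z=(x,\xi)$ be a graded point. For a graded point $y$ of $\mathfrak Y$ over $x$, put
$$e(y)=\deg c_{(y,p^*\xi)}(G)-c_1(\mathbb L_p|_y^{>0}).$$

(a) $\deg c_z(p_*G)\le\max_ye(y)$.

(b) Suppose the maximum is finite and is attained at a single point $y_0$, and that $\mathbb L_p|_{y_0}$ has no part of weight zero. Then equality holds, and $c_z(p_*G)$ and $c_{(y_0,p^*\xi)}(G)$ have the same leading coefficient.

*Proof.* Choose a regularization of $x$. Embed $Q=\mathfrak Y\times_{\mathfrak X}V[-1]$ equivariantly in $\mathbb P\times V[-1]$, with $\mathbb P$ a projective space. The pushforward of $G|_Q$ is represented by a bounded complex of vector bundles on $\mathbb P$ with an action of $\Lambda V^\vee$. The differential $d+\xi$ makes it a periodic complex $K$, and $R\Gamma(\mathbb P,K)$ computes $m_z^V(p_*G)$.

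Let $y\in\mathbb P$ be a fixed point. If $y\notin Q$, then $K|_y$ is acyclic. Otherwise $Q\times_{\mathbb P}y=V'[-1]$ is a regularization for $\mathfrak Y$, and $K|_y$ computes $m^{V'}_{(y,p^*\xi)}(G)$. Comparing cotangent complexes gives
$$[V'^\vee]=[V^\vee]-[\mathbb L_p|_y]+[T_y^\vee\mathbb P].$$
So the largest weight of $H(K|_y)\otimes\det(T_y\mathbb P)^{<0}$ is $e(y)+c_1((V^\vee)^{>0})$. Filtering $R\Gamma(\mathbb P,K)$ by the Białynicki-Birula strata and applying (2.2) proves (a).

For (b), let $Z$ be the fixed component through $y_0$, with normal bundle $N$. By the hypothesis on $\mathbb L_p$, the point $y_0$ is an isolated reduced point of the fixed scheme of $Q^{\rm cl}$. It therefore gives a connected component $V''[-1]$ of $Q\times_{\mathbb P}Z$, which is again a regularization for $\mathfrak Y$.

This component gives a summand $K_0$ of $K|_Z$, and $R\Gamma(K_0)$ computes $m^{V''}_{(y_0,p^*\xi)}(G)$. By uniqueness of the maximum, only $R\Gamma(K_0\otimes\det N^{<0})$ contributes to the weight $e(y_0)+c_1((V^\vee)^{>0})$. Finally,
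$$[V''^\vee]=[V^\vee]-[\mathbb L_p|_{y_0}]+[N^\vee|_{y_0}].$$
So this contribution is the top weight space of $m^{V''}$, and the weight zero parts of $V$ and $V''$ have the same dimension. ∎

## 3. DT categories and Hall functors

### 3.1. The categories

From now on $S$ may be disconnected, and a class records the Euler characteristic on each component. A product of moduli stacks for $S$ is then a moduli stack for $S\sqcup\dots\sqcup S$. So all our definitions and results apply to products.

Let $\mathfrak M_v$ be the derived stack of *all* compactly supported sheaves of dimension at most one and class $v=(\beta,\chi)$. Quot schemes give the local presentations required in §2. The stack $\mathcal N_v=\operatorname{Sing}\mathfrak M_v$ parametrizes pairs $(F,\xi\colon F\to F\otimes\omega_S)$, that is, sheaves on $X$ [T3].

The letter $\Omega$ always denotes a quasi-compact conical open substack of $\mathcal N_v$ consisting of pure sheaves. Define
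$$\mathrm{DT}(\Omega)=\big(\operatorname{Coh}\mathfrak M_v\,/\,\{E:SS(E)\cap\Omega=\emptyset\}\big)^{\rm idem}.$$
Complexes on a stack that is not quasi-compact are only required to be locally bounded.

**Lemma 3.1.** Let $\mathfrak U\subset\mathfrak U'\subset\mathfrak M_v$ be open, with $\mathfrak U$ quasi-compact. Then $\operatorname{Coh}\mathfrak U'\to\operatorname{Coh}\mathfrak U$ is a Verdier quotient. Hence, in the definition of $\mathrm{DT}(\Omega)$, one may replace $\mathfrak M_v$ by any open substack containing the image of $\Omega$.

*Proof.* This is standard for quasi-compact $\mathfrak U'$. In that case, for $E\in\operatorname{Coh}\mathfrak U'$, every morphism $E_0\to E|_{\mathfrak U}$ extends to a morphism $E'\to E$. Extending successively along a countable exhaustion gives this extension property for any $\mathfrak U'$.

Taking $E=0$ gives essential surjectivity. Extending the graph $E_1|_{\mathfrak U}\to(E_1\oplus E_2)|_{\mathfrak U}$ of a morphism shows that the functor from the Verdier quotient is full. A full conservative exact functor is faithful. ∎

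Microstalks at points of $\Omega$ are defined on $\mathrm{DT}(\Omega)$, and together they detect zero objects. Statements about them extend to the idempotent completion, because $E\oplus E[1]$ always lies in the Verdier quotient.

For a graded point $\nu=\bigoplus F_m$ with $[F_m]=\beta_m$, Riemann–Roch shows that $\mathbb T=R\operatorname{Hom}_S(F,F)[1]$ has virtual character $\sum_{m,n}\beta_m\beta_nt^{n-m}$. This character is self-dual, and the same holds at $T$-points. Put
$$\eta(\nu)=c_1(\mathbb L^{>0})=\sum_{m>n}\beta_m\beta_n(m-n),\qquad h_E(\nu)=\deg c_\nu(E)-\tfrac12\eta(\nu).$$
At a $T$-point of $SS(E)$, the function $h_E$ extends to a continuous, positively homogeneous, rational piecewise linear function on the real cocharacters of $T$.

**Definition.** For $\delta=\delta_D$, let
$$\mathbb W(\Omega)_\delta=\{E\in\mathrm{DT}(\Omega):\ h_E(\nu)\le\delta(\nu)\text{ for every graded point }\nu\text{ of }\Omega\}.$$
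The *quasi-BPS categories of $X$* are
$$\mathbb T_X^\pm(\beta,\chi)_{\pm w_\beta}=\mathbb W(\mathcal N^{ss}_{(\beta,\chi)})_{\pm\delta_{D(\beta,w)}}.$$

The subcategory $\mathbb W(\Omega)_\delta$ is thick, and $\mathbb D$ exchanges it with $\mathbb W(\Omega)_{-\delta}$. Its objects have central weight $D\beta$.

Suppose $\Omega=\operatorname{Sing}\mathfrak U$, so that $\mathrm{DT}(\Omega)=\operatorname{Coh}\mathfrak U$. By Lemma 2.1(a) and (d), it suffices to test at $\xi=0$. There the conditions for $\nu$ and $-\nu$ say that the weights of $r^*E$ lie in
$$\big[\tfrac12c_1(\mathbb L^{<0})+c_1((V^\vee)^{<0}),\ \tfrac12c_1(\mathbb L^{>0})+c_1((V^\vee)^{>0})\big]+\delta(\nu).$$
This is the definition of the limit category $\operatorname L(\mathfrak U)_\delta$ in [T1, §2.2]. Thus
$$\operatorname{IndL}(\mathfrak M_S(v))_\delta=\lim_{\mathfrak U}\operatorname{Ind}\mathbb W(\operatorname{Sing}\mathfrak U)_\delta,\tag{3.1}$$
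where $\mathfrak U$ runs over the quasi-compact opens of $\mathfrak M_S(v)$.

If $-K_S$ is nef, then $\mathcal N_v^{ss}=\operatorname{Sing}\mathfrak M_S(v)^{ss}$ by [T1, Lemma 6.1]. In that case $\mathbb T_X^\pm=\mathbb T_S^\pm$.

### 3.2. Hall induction and its adjoint

A *type* $\lambda$ is a decomposition $v=v_1+\dots+v_l$ with all $\beta_i\ne0$, together with integers $\lambda_1>\dots>\lambda_l$. Let $\mathfrak F$ be the stack of filtrations with factors of classes $v_1,\dots,v_l$, the first factor being a subsheaf. In the diagram
$$\mathfrak Z=\prod_i\mathfrak M_{v_i}\xleftarrow{\ q\ }\mathfrak F\xrightarrow{\ p\ }\mathfrak M_v,$$
the map $q$ is quasi-smooth and $p$ is projective [PS]. Put $\Upsilon=\Upsilon_\lambda=p_*q^*$.

A point $z=(F_i)$ of $\operatorname{Sing}\mathfrak Z$ gives a graded point $(z,\lambda)$, in which $F_i$ has weight $\lambda_i$. A *grading $\nu$ of $z$* is a grading of each $F_i$. Together, $\lambda$ and $\nu$ define a $\mathbb G_m^2$-point. We write $\beta_{im}$ for the curve classes of the bigraded pieces, and put
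$$\rho(\nu)=\tfrac12\sum_{i<j}\sum_{m,n}\beta_{im}\beta_{jn}(m-n).$$
On the $i$-th factor, $\rho=\delta_D$ with $D=\frac12(\sum_{j>i}\beta_j-\sum_{j<i}\beta_j)$. Also $\rho(\lambda)=\eta(\lambda)/2$.

Say that $G\in\operatorname{Coh}\mathfrak Z$ has *level $a$* if it has $\lambda$-weight $a-\rho(\lambda)$. Then
$$c_{(z,\lambda)}(G)=n_z(G)\,t^{a-\rho(\lambda)}$$
for a number $n_z(G)\ge0$.

For $E\in\operatorname{Coh}\mathfrak M_v$ with $h_E(z,\lambda)\le a$, let $n_z(E)$ be the coefficient of $t^{a+\rho(\lambda)}$ in the expansion of $c_{(z,\lambda)}(E)$ at infinity. It vanishes exactly when $h_E(z,\lambda)<a$.

**Lemma 3.2.** (a) For a graded point $\nu$ of $\mathcal N_v$,
$$h_{\Upsilon G}(\nu)\le\max_y\,(h_G+\rho)(\operatorname{gr}y).$$
Here $y$ runs over the filtrations of $\nu$ by graded $\mathcal O_X$-submodules with factors of classes $v_1,\dots,v_l$.

(b) Let $G$ have level $a$, and let $\nu=(z,\lambda)$. If $(h_G+\rho)(\operatorname{gr}y)<a$ for every $y$ other than the tautological filtration, then $n_z(\Upsilon G)=n_z(G)$.

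*Proof.* Let $y$ be a filtration on $S$. By Serre duality, $H^{-1}(\mathbb L_q|_y)$ is $H^0$ of the quotient of $R\operatorname{Hom}(F,F\otimes\omega_S)$ by its filtration-preserving part. Hence $p^*\xi$ lies in the image of $q^*$ exactly when $\xi$ preserves $y$, and then $p^*\xi=q^*\operatorname{gr}\xi$.

Since $[\mathbb L_p]=\sum_{i<j}[R\operatorname{Hom}_S(F_i,F_j)^\vee]$, we have
$$-c_1(\mathbb L_p^{>0})=\sum_{i<j}\sum_{m>n}\beta_{im}\beta_{jn}(m-n)=\rho+\tfrac12(\eta_{\mathfrak M}-\eta_{\mathfrak Z}).$$
At the tautological filtration, $\mathbb L_p$ has only positive weights. Now apply Lemmas 2.1(c) and 2.3. ∎

**Lemma 3.3.** The restriction of $\Upsilon$ to coherent objects of level $a$ has a right adjoint $R_a$. If $h_E(z,\lambda)\le a$, then $n_z(R_aE)=n_z(E)$. If $h_E(z,\lambda)=a$, then for every grading $\nu$ of $z$ and all small $\epsilon>0$,
$$h_E(\lambda+\epsilon\nu)=a+\epsilon\,(h_{R_aE}+\rho)(\nu).\tag{3.2}$$

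*Proof.* Let $R_aE$ be the level $a$ part of $q_*p^!E$. It is the required adjoint once we know that it is coherent.

Take a chart $W\subset U$ for the $T$-point defined by $\lambda$ and $\nu$, where $T=\mathbb G_m^2$. Superscripts refer to $\lambda$-weights, with $0$ and $+$ denoting fixed and attracting loci. Near this point of $\mathfrak Z$, the Hall diagram is
$$U^0/L\leftarrow U^+/P\to U/\mathrm{GL},$$
where $P$ is the parabolic subgroup of $\lambda$ and $L$ is its Levi factor [HL2, §1.4]. The preimage of $W^0$ in $U^+$ is $W^+$, the zero locus of $A^+\to V^{\ge0}$. Moreover $W\times_AA^+=W^+\times V^{<0}[-1]$.

Up to shift, $q_*p^!E|_{W^0}$ is therefore computed in five steps.

1. The $!$-pullback along $U/P\to U/\mathrm{GL}$ tensors with $(\det\mathfrak g^{<0})^{-1}$.
2. The $!$-pullback to $W\times_AA^+$ restricts and tensors with $\det N_{A^+/A}$.
3. The $!$-pullback to $W^+$ tensors with $\operatorname{Sym}(V^{<0}[-2])$ and adds the Koszul differential.
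4. We push forward along the affine map $W^+\to W^0$, and filter by powers of the ideal of $A^0$ in $A^+$.
5. We take the Chevalley–Eilenberg complex of $\mathfrak g^{>0}$.

The result has an $\mathcal O_{W^0}$-linear filtration with associated graded
$$(E\otimes_{\mathcal O_A}\mathcal O_{A^0})\otimes\det(T_A^{<0}-\mathfrak g^{<0})\otimes\operatorname{Sym}\big((T_A^{>0})^\vee\oplus V^{<0}[-2]\oplus(\mathfrak g^{>0})^\vee[-1]\big).$$
All generators of the symmetric algebra have negative $\lambda$-weight. So the filtration is finite in each weight, and $R_aE$ is coherent.

The microstalk $m_z^{V^0}$ of the first factor is $m^V_z(E)$. The top $\lambda$-weight part of $\Lambda V^\vee$ is $\Lambda(V^0)^\vee\otimes(\det V^{<0})^{-1}$. The character of $\det\mathbb T^{<0}$ is $e^{-2\rho}$. Using (2.1), we find that $c_z(R_aE)=0$ if $h_E(z,\lambda)<a$, and that
$$c_z(R_aE)=e^{-2\rho}\operatorname{in}_\lambda c_z(E)\qquad\text{if }h_E(z,\lambda)=a.$$
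Here $\operatorname{in}_\lambda$ is the ratio of the top $\lambda$-weight parts of numerator and denominator. This proves the claim about $n_z$. It also gives (3.2), because
$$\eta_{\mathfrak M}(\lambda+\epsilon\nu)=\epsilon\,\eta_{\mathfrak Z}(\nu)+2\rho(\lambda+\epsilon\nu).\qquad∎$$

Let $\Omega^\lambda\subset\operatorname{Sing}\mathfrak Z$ consist of the tuples whose direct sum lies in $\Omega$. Call $\Omega$ *$\lambda$-closed* if, whenever a sheaf in $\Omega$ has a filtration with factors of classes $v_1,\dots,v_l$, the tuple of factors lies in $\Omega^\lambda$.

In that case, by Lemmas 3.2 and 3.3, $\Upsilon$ and $R_a$ descend to adjoint functors between the level $a$ part of $\mathrm{DT}(\Omega^\lambda)$ and $\mathrm{DT}(\Omega)$. In particular, for $G$ of level $a$,
$$h_E(z,\lambda)<a\ \text{ for all }z\in\Omega^\lambda\quad\Longrightarrow\quad\operatorname{Hom}(\Upsilon G,E)=0.\tag{3.3}$$

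**Lemma 3.4.** Let $\Omega$ be $\lambda$-closed. Let $\mathcal B\subset\mathrm{DT}(\Omega^\lambda)$ be a thick subcategory of level $a$, and let $\mathcal E\subset\mathrm{DT}(\Omega)$ be thick. Assume that:

- $\Upsilon\mathcal B\subset\mathcal E$ and $R_a\mathcal E\subset\mathcal B$;
- $h_E(z,\lambda)\le a$ for all $E\in\mathcal E$ and $z\in\Omega^\lambda$;
- the hypothesis of Lemma 3.2(b) holds for all $G\in\mathcal B$ and $z\in\Omega^\lambda$.

Then $\Upsilon$ is fully faithful on $\mathcal B$. For $E\in\mathcal E$, the cone $E'$ of $\Upsilon R_aE\to E$ satisfies $h_{E'}(z,\lambda)<a$ for all $z\in\Omega^\lambda$.

*Proof.* Let $C\in\mathcal B$ be the cone of the unit $G\to R_a\Upsilon G$. The triangle identity gives $\Upsilon R_a\Upsilon G\cong\Upsilon G\oplus\Upsilon C$. The number $n_z$ is additive on direct sums and is preserved by $\Upsilon$ and $R_a$. Hence $n_z(C)=0$ for all $z$, and $C=0$.

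The other triangle identity now gives $R_aE'=0$. So $n_z(E')=0$ for all $z$. ∎

## 4. Harder–Narasimhan strata on $X$

List the Harder–Narasimhan (HN) types of pure sheaves on $X$ of class $v$ as $\tau_0=(v),\tau_1,\dots$, with $o$ nondecreasing. This is possible because only finitely many types have $o$ below a given bound. Let $\mathcal S_n$ be the locus of type $\tau_n$, and put $\Omega_n=\mathcal S_0\cup\dots\cup\mathcal S_n$. We recall a standard fact.

(∗) *Suppose a pure sheaf has a filtration whose factors have the classes listed in $\tau_n$. Then either this is its HN filtration, or its HN type has strictly larger $o$.*

Indeed, the HN polygon lies above the polygon of $\tau_n$, and if the two coincide then so do the filtrations. The number $o$ is the integral of the squared slope. This is strictly increasing on concave polygons with fixed endpoints.

By (∗) and the properness of flag schemes, $\Omega_n$ is open and $\mathcal S_n$ is closed in it. Each $\Omega_n$ is conical, and it is quasi-compact by the boundedness of semistable sheaves.

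Fix $n\ge1$, and write $\Omega=\Omega_n$ and $\Omega'=\Omega_{n-1}$. Make $\tau_n=(v_1,\dots,v_l)$ into a type $\lambda$ by choosing any decreasing weights. By (∗), $\Omega^\lambda=\prod\mathcal N^{ss}_{v_i}$, and $\Omega$ is $\lambda$-closed. Moreover, in Lemma 3.2 there is no filtration $y$ over $\Omega'$, and exactly one over $\mathcal S_n$.

**Lemma 4.1.** Let $E\in\mathrm{DT}(\Omega)$, and let $z\in\Omega^\lambda$ be a point where the microstalk of $E$ is nonzero.

(a) If $E|_{\Omega'}=0$, then $h_E(z,\lambda)+h_E(z,-\lambda)\ge0$.

(b) If $E|_{\Omega'}\in\mathbb W(\Omega')_\delta$, then for every grading $\nu$ of $z$ the function
$$t\longmapsto\max\{0,(h_E-\delta)(\nu+t\lambda)\}$$
is convex on $\mathbb R$.

*Proof.* Let $T=\mathbb G_m^2$ act on $z=(F_i)$ through $\lambda$ and $\nu$, taking $\nu=0$ in (a). Choose a chart, with $Y$, $f$ and $\mathcal K_E$ as in §2.1. Superscripts $<0$ refer to $\lambda$.

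*Step 1: a slice transverse to the stratum.* Let
$$Y^-=\{y\in Y:\lim_{t\to\infty}\lambda(t)y=z\}.$$
It is $T$-equivariantly isomorphic to $(T_zY)^{<0}$, and $f$ vanishes on it. Let $R^-\subset\mathrm{GL}$ be the unipotent group with Lie algebra $\mathfrak g^{<0}$. The orbit $R^-z$ lies in $Y^-$. It is a free orbit, since $\operatorname{Hom}_X(F_i,F_j)=0$ for $i<j$.

A critical point $y\in Y^-$ defines a sheaf $F\in\Omega$, with a filtration whose factors are the $F_i$ in reverse order. We claim that if $F\in\mathcal S_n$, then $y\in R^-z$.

Let $F'$ be the HN step of class $v_1+\dots+v_i$. Let $F''$ be the step of the reversed filtration of class $v_{i+1}+\dots+v_l$. The kernel and cokernel of $F'\to F/F''$ have the same class. If they were nonzero, the kernel would have slope at most $\mu(v_{i+1})$, and the cokernel would have slope at least $\mu(v_i)$. So both vanish, and the reversed filtration splits. Thus $y$ lies in the orbit of $z$ under the opposite parabolic. Since $y$ flows to $z$, it lies in $R^-z$.

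Choose a $T$-stable linear complement $N\subset Y^-$ to the tangent space of $R^-z$. The point $z$ is isolated in $N\cap R^-z$, and $\lambda$ contracts this intersection to $z$. So the intersection is $\{z\}$. Therefore every point of $N\setminus\{z\}$ is either noncritical or lies over $\Omega'$. By (2.1),
$$[N]=[(\mathbb T\oplus V\oplus V^\vee)^{<0}].\tag{4.1}$$

*Step 2: the jump in slope.* In case (a), put $\kappa=0$. In case (b), let $t_0$ be a rational number with $(h_E-\delta)(\nu+t_0\lambda)>0$, and let $\kappa$ be a positive integral multiple of $\nu+t_0\lambda$.

Let $b$ be the largest $\kappa$-weight of $m_z^V(E)$. Let $K$ be the $\kappa$-weight $b$ summand of the restriction of $\mathcal K_E$ to the fixed subspace $N^\kappa$.

The fibres of $K$ away from $z$ are acyclic. At noncritical points this is automatic. At critical points it follows from the hypothesis on $E|_{\Omega'}$, because $\eta(\kappa)$ and $\delta(\kappa)$ take the same values there as at $z$.

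Let $\Delta$ be the difference between the largest and smallest $\lambda$-weights of $H(K|_z)$. Lemma 2.2 gives $\Delta\ge-c_1(N^\kappa)$, with $c_1$ computed for $\lambda$.

Now consider the right derivative minus the left derivative of $t\mapsto h_E(\kappa+t\lambda)$ at $t=0$. It has three contributions:

- the numerator of $c_z(E)$ contributes $\Delta$;
- the denominator contributes $c_1\big(((V\oplus V^\vee)^\kappa)^{<0}\big)$;
- the term $-\eta/2$ contributes $c_1\big((\mathbb T^\kappa)^{<0}\big)$, because the character of $\mathbb T$ is self-dual.

By (4.1), the total is $\Delta+c_1(N^\kappa)\ge0$.

For $\kappa=0$ this is (a). In case (b), it shows that the piecewise linear function $(h_E-\delta)(\nu+t\lambda)$ is locally convex wherever it is positive. Its maximum with $0$ is therefore convex. ∎

**Proposition 4.2.** (a) The kernel of $\mathrm{DT}(\Omega)\to\mathrm{DT}(\Omega')$ is generated by the image of $\Upsilon$.

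(b) The restriction $\mathbb W(\Omega)_\delta\to\mathbb W(\Omega')_\delta$ has a fully faithful left adjoint $j_!$. The functor $\Upsilon$ is fully faithful on $\mathbb W(\Omega^\lambda)_{\delta-\rho}$, and
$$\mathbb W(\Omega)_\delta=\big\langle\Upsilon\,\mathbb W(\Omega^\lambda)_{\delta-\rho},\ j_!\mathbb W(\Omega')_\delta\big\rangle.$$

*Proof.* With $z$ running over $\Omega^\lambda$, put
$$\operatorname{top}E=\max_zh_E(z,\lambda),\qquad\operatorname{bot}E=-\max_zh_E(z,-\lambda)=-\operatorname{top}\mathbb DE.$$
These lie in $\rho(\lambda)+\mathbb Z$, unless all the microstalks at such $z$ vanish. In that case $\operatorname{top}E=-\infty$ and $\operatorname{bot}E=+\infty$.

Let $\mathcal C^a$ be the image under $\Upsilon$ of the objects of level $a$, and put $\check{\mathcal C}^a=\mathbb D\mathcal C^{-a}$. By Lemma 3.2, the objects of both categories vanish on $\Omega'$ and satisfy $\operatorname{top}\le a\le\operatorname{bot}$. We have three facts.

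1. If $\operatorname{top}E<a$, then $\operatorname{Hom}(\mathcal C^a,E)=0$. If $\operatorname{top}E\le a$, there is a triangle $C\to E\to E'$ with $C\in\mathcal C^a$ and $\operatorname{top}E'<a$.
2. If $\operatorname{bot}E>a$, then $\operatorname{Hom}(E,\check{\mathcal C}^a)=0$. If $\operatorname{bot}E\ge a$, there is a triangle $E'\to E\to C$ with $C\in\check{\mathcal C}^a$ and $\operatorname{bot}E'>a$.
3. If $E|_{\Omega'}=0$ and $\operatorname{top}E<\operatorname{bot}E$, then $E=0$.

Fact 1 follows from (3.3) and Lemma 3.4, applied to all objects of level $a$ and to $\mathcal E=\{\operatorname{top}\le a\}$. That lemma also shows that $\Upsilon$ is fully faithful on each level. Fact 2 is dual to Fact 1.

For Fact 3, Lemma 4.1(a) shows that the microstalks of $E$ vanish at all $z\in\Omega^\lambda$. Every point of $\mathcal S_n$ specializes to such a point, and $SS(E)$ is closed.

To prove (a), let $E$ be in the kernel and apply Fact 1 for $a=\operatorname{top}E,\dots,\operatorname{bot}E$ in turn. The final cone vanishes by Fact 3.

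*The window.* Put $d=\delta(\lambda)$, and let
$$\mathcal G=\{E:\operatorname{top}E\le d<\operatorname{bot}E\}.$$
Apply Fact 1 at the levels $a>d$, and then Fact 2 at the levels $a\le d$. In finitely many steps this moves any object into $\mathcal G$, without changing its restriction to $\Omega'$.

For an object $K$ of the kernel, the result is zero by Fact 3. So there is a triangle $K_+\to K\to K_-$, where $K_+$ is generated by the $\mathcal C^a$ with $a>d$, and $K_-$ by the $\check{\mathcal C}^a$ with $a\le d$.

We claim that
$$\operatorname{Hom}(E_1,E_2)\cong\operatorname{Hom}(E_1|_{\Omega'},E_2|_{\Omega'})\qquad\text{if }\operatorname{top}E_2\le d<\operatorname{bot}E_1.\tag{4.2}$$
The fibre of the restriction map is the filtered colimit of $\operatorname{Hom}(E_1,K)$ over all maps $K\to E_2$ with $K$ in the kernel. Each such map factors through $K_-$ by Fact 1, and $\operatorname{Hom}(E_1,K_-)=0$ by Fact 2. This proves (4.2).

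Since $\mathcal G$ is idempotent complete, restriction is an equivalence $\mathcal G\simeq\mathrm{DT}(\Omega')$. Let $j_!$ be its inverse.

*The functor $j_!$ preserves the weight condition.* Let $E\in\mathcal G$ satisfy $E|_{\Omega'}\in\mathbb W(\Omega')_\delta$. Consider the convex function of Lemma 4.1(b). It is bounded as $t\to+\infty$, since $(h_E-\delta)(z,\lambda)\le0$. It vanishes for $t\ll0$, since $(h_E-\delta)(z,-\lambda)<0$. Hence it is identically zero.

So $h_E\le\delta$ for every grading of every $z\in\Omega^\lambda$. A graded point of $\mathcal S_n$ specializes to such a point, because its HN filtration is graded. Lemma 2.1(d) now gives $E\in\mathbb W(\Omega)_\delta$.

Objects of $\mathbb W(\Omega)_\delta$ satisfy $\operatorname{top}\le d\le\operatorname{bot}$. So by (4.2), $j_!$ is left adjoint to restriction.

*The kernel.* It remains to identify the objects of $\mathbb W(\Omega)_\delta$ that vanish on $\Omega'$. The category $\mathbb W(\Omega^\lambda)_{\delta-\rho}$ has level $d$, and $\Upsilon$ maps it to such objects by Lemma 3.2(a).

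Conversely, let $E$ be such an object. Lemma 3.3 gives $R_dE\in\mathbb W(\Omega^\lambda)_{\delta-\rho}$. The cone of $\Upsilon R_dE\to E$ satisfies $\operatorname{top}<d\le\operatorname{bot}$, so it vanishes by Fact 3. ∎

## 5. The semistable locus

Let $\Omega=\mathcal N_v^{ss}$. In this section, types satisfy $\mu(v_i)=\mu(v)$ and may have rational weights. The results of §3 apply after clearing denominators. For such a type, $\Omega$ is $\lambda$-closed and $\Omega^\lambda=\prod\mathcal N_{v_i}^{ss}$.

Put $\|\nu\|^2=\sum_m m^2\,H\cdot[F_m]$. Let $\lambda^\flat$ be the function equal to $\delta_{\lambda_iH}$ on the $i$-th factor, and set
$$\mathcal B_\lambda=\mathbb W(\Omega^\lambda)_{\delta-\rho+\lambda^\flat}.$$
This category has level $a_\lambda=\delta(\lambda)+\|\lambda\|^2$. Note that $\mathcal B_0=\mathbb W(\Omega)_\delta$.

**Proposition 5.1.** Each $\Upsilon_\lambda$ is fully faithful on $\mathcal B_\lambda$. The images generate $\mathrm{DT}(\Omega)$, and
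$$\operatorname{Hom}(\Upsilon_\lambda\mathcal B_\lambda,\Upsilon_{\lambda'}\mathcal B_{\lambda'})=0\qquad\text{if }\lambda\ne\lambda'\text{ and }\|\lambda\|\ge\|\lambda'\|.$$

*Proof.* Let $\lambda\ne0$, $G\in\mathcal B_\lambda$ and $\nu\ne0$. For a filtration $y$ as in Lemma 3.2, the Cauchy–Schwarz inequality gives
$$(h_G+\rho)(\operatorname{gr}y)-\delta(\nu)\le\sum_{i,m}\lambda_i\,m\,H\beta_{im}\le\|\lambda\|\,\|\nu\|.$$
All the pieces are pure. So equality on the right forces the type of $\nu$ to be a positive multiple of $\lambda$, and $y$ to be tautological. Hence the hypothesis of Lemma 3.2(b) holds, and
$$(h_{\Upsilon_\lambda G}-\delta)(\nu)\le\|\lambda\|\,\|\nu\|,\tag{5.1}$$
with equality only if the type of $\nu$ is a positive multiple of $\lambda$. Together with (3.3), this proves semiorthogonality.

Put $r=\|\lambda\|$ and $\mathcal E_r=\{E:h_E-\delta\le r\|\cdot\|\}$. For a grading $\nu$ of a point of $\Omega^\lambda$,
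$$\delta(\lambda+\epsilon\nu)+r\|\lambda+\epsilon\nu\|=a_\lambda+\epsilon(\delta+\lambda^\flat)(\nu)+O(\epsilon^2).$$
So Lemma 3.3 gives $R_{a_\lambda}\mathcal E_r\subset\mathcal B_\lambda$. Lemma 3.4 therefore applies to $(\mathcal B_\lambda,\mathcal E_r)$ and proves full faithfulness.

It remains to prove generation. There are finitely many decompositions of $v$ into classes of equal slope. If $\mathcal B_\lambda\ne0$, its central weight on each factor is an integer. So only finitely many $\lambda$ of bounded norm have $\mathcal B_\lambda\ne0$.

Let $E\notin\mathcal B_0$, and put
$$r=\sup_{\nu\ne0}\frac{(h_E-\delta)(\nu)}{\|\nu\|}>0.$$
Apply Lemma 2.1(d) to the finitely many stacks $\prod\mathcal N^{ss}_{v_i}$, with their tori $\mathbb G_m^l$. It shows that the supremum involves only finitely many rational piecewise linear functions, so it is attained.

A maximizer lies in the relative interior of a rational cone of linearity. It is proportional to the gradient of the linear function on the span of that cone, so it spans a rational ray. Rescale a rational maximizer so that $(h_E-\delta)(\nu)=\|\nu\|^2$. Its type $\lambda$ is then rational, with $\|\lambda\|=r$.

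Call such a type *extremal* for $E$. For an extremal type, $R_{a_\lambda}E$ is a nonzero object of $\mathcal B_\lambda$.

Choose an extremal $\lambda$, and let $E'$ be the cone of $\Upsilon_\lambda R_{a_\lambda}E\to E$. Then $E'\in\mathcal E_r$. By Lemma 3.4 and (5.1), any extremal type of $E'$ of norm $r$ differs from $\lambda$ and is extremal for $E$. So either $r$ decreases, or the number of extremal types decreases. By the finiteness above, we reach $\mathcal B_0$ after finitely many steps. ∎

## 6. The Künneth formula

**Proposition 6.1.** The exterior product gives an equivalence
$$\bigotimes_i\mathbb W(\mathcal N^{ss}_{v_i})_{\delta_i}\simeq\mathbb W\Big(\prod_i\mathcal N^{ss}_{v_i}\Big)_{\delta},\qquad\delta=\sum_i\delta_i.$$

*Proof.* Work on $S\sqcup\dots\sqcup S$, with $B$ replaced by $B+\mu(v_i)H$ on the $i$-th copy. Every $v_i$ then has slope zero, and the semistable locus is $\Omega_0=\prod\mathcal N^{ss}_{v_i}$.

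We first show that $\bigotimes\mathrm{DT}(\mathcal N^{ss}_{v_i})\simeq\mathrm{DT}(\Omega_0)$. Choose quasi-compact opens $\mathfrak U_i\subset\mathfrak M_S(v_i)$ containing the images of $\mathcal N^{ss}_{v_i}$. We use the Künneth formula for QCA stacks [DG1, §4.2], which gives
$$\operatorname{Coh}\Big(\prod\mathfrak U_i\Big)=\bigotimes\operatorname{Coh}\mathfrak U_i.$$
Let $\mathcal J$ be the thick subcategory generated by exterior products in which some factor vanishes on its semistable locus. Tensor products commute with Verdier quotients up to idempotent completion. So it suffices to show that every object vanishing on $\Omega_0$ lies in $\mathcal J$.

Choose $n$ with $\operatorname{Sing}(\prod\mathfrak U_i)\subset\Omega_n$. By Lemma 3.1, Proposition 4.2(a) and induction on $n$, such an object lies in the thick subcategory generated by the restrictions of objects $\Upsilon_\tau G$, where $\tau$ is an unstable HN type.

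The Hall diagram of $\tau$ is the product of the Hall diagrams of types $\tau^{(i)}$ on the copies of $S$. At least one $\tau^{(i)}$ is unstable. The restriction of $\Upsilon_\tau G$ to $\prod\mathfrak U_i$ depends only on the restriction of $G$ to a product of quasi-compact opens. By the same Künneth formula, we may therefore assume that $G=\boxtimes G_i$. Then $\Upsilon_\tau G=\boxtimes\Upsilon_{\tau^{(i)}}G_i$, which lies in $\mathcal J$ by Lemma 3.2(a).

Now write $\mathbb W_i=\mathbb W(\mathcal N_{v_i}^{ss})_{\delta_i}$. Tensoring the decompositions of Proposition 5.1 gives
$$\mathrm{DT}(\Omega_0)=\Big\langle\bigotimes\mathbb W_i,\ \mathcal H\Big\rangle,$$
where $\mathcal H$ is generated by exterior products with one factor in some $\Upsilon_\lambda\mathcal B_\lambda$ with $\lambda\ne0$.

Extend such a $\lambda$ by weight zero on the other copies of $S$. The corresponding generator is then the Hall induction of an object of level $a_\lambda>\delta(\lambda)$. So (3.3) gives
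$$\mathbb W(\Omega_0)_\delta\subset\mathcal H^\perp=\bigotimes\mathbb W_i.$$
The reverse inclusion follows from Lemma 2.1(b). ∎

## 7. Proofs of the theorems

For an integral divisor $D$, the function $\delta_D$ is the weight of the line bundle $\det R\Gamma(F(D))\otimes\det R\Gamma(F)^{-1}$. So changing a parameter by $\delta_D$ does not change $\mathbb W$ up to equivalence. We use this together with the identity
$$\tfrac\beta2-\tfrac12\Big(\sum_{j>i}\beta_j-\sum_{j<i}\beta_j\Big)=\tfrac{\beta_i}2+\sum_{j<i}\beta_j.\tag{7.1}$$

**Proof of Theorem A.** The families $\{\Omega_n\}$ and $\{\operatorname{Sing}\mathfrak U\}$ are mutually cofinal. So (3.1) equals $\lim_n\operatorname{Ind}\mathbb W(\Omega_n)_\delta$.

By Proposition 4.2, the transition functors have fully faithful left adjoints $\operatorname{Ind}(j_!)$. A limit of presentable categories along right adjoints is the colimit along their left adjoints. Hence
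$$\operatorname{IndL}(\mathfrak M_S(v))_\delta=\operatorname{Ind}\Big(\bigcup_n\mathbb W(\Omega_n)_\delta\Big),$$
where the union is taken along the functors $j_!$. This proves compact generation.

The union is idempotent complete, so it is the category of compact objects. By Proposition 4.2, it has a semiorthogonal decomposition with one component $\mathbb W(\prod\mathcal N^{ss}_{v_i})_{\delta-\rho}$ for each HN type, ordered by decreasing $o$. Numerical types that do not occur contribute zero.

Now take $D=D(\beta,w)$, and define $w_i\in\mathbb Q$ by $\mu(\beta_i,w_i)=\mu(\beta,w)$. Then $\sum w_i=w$. By (7.1), the parameter $\delta-\rho$ on the $i$-th factor is given by the divisor class
$$D(\beta_i,w_i)+\sum_{j<i}\beta_j.$$
Central weights are integers, so the component vanishes unless all $w_i$ are integers. In that case, Proposition 6.1 identifies it with $\bigotimes\mathbb T^+_X(\beta_i,\chi_i)_{w_{i,\beta_i}}$. ∎

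**Proof of Theorem B.** Apply Proposition 5.1 with $v=(\beta,w)$ and $\delta=\delta_{D(\beta,\chi)}$. For a type $\lambda$ with $v_i=(\beta_i,w_i)$, define $\chi_i\in\mathbb Q$ by
$$\mu(\beta_i,\chi_i)=\mu(\beta,\chi)+\lambda_i.$$
These slopes strictly decrease. By (7.1), the parameter of $\mathcal B_\lambda$ on the $i$-th factor is given by $D(\beta_i,\chi_i)+\sum_{j<i}\beta_j$. So $\mathcal B_\lambda$ vanishes unless all $\chi_i$ are integers. In that case, Proposition 6.1 gives
$$\mathcal B_\lambda\simeq\bigotimes\mathbb T_X^+(\beta_i,w_i)_{\chi_{i,\beta_i}}.$$

The central weight of $\Upsilon_\lambda\mathcal B_\lambda$ is
$$\chi_\beta+\sum\lambda_iH\beta_i=\chi_\beta+\sum\chi_i-\chi.$$
The components of central weight $\chi_\beta$ are therefore indexed by $\mathcal P(\beta,\chi,w)$. For these, $\|\lambda\|^2=o-(H\beta)\mu(\beta,\chi)^2$. So they decompose $\mathrm{DT}(\mathcal N^{ss}_v)_{\chi_\beta}$ in order of increasing $o$.

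Finally, apply $\mathbb D$. It negates central weights, exchanges $\mathbb T^+_X$ and $\mathbb T^-_X$, and reverses the order. ∎

Recall that $(\beta,w)$ is *$\sigma$-primitive* if it is not a sum of two classes of the same slope with nonzero effective curve classes. Let $\mathbb H$ be the Hall category of zero-dimensional sheaves of [T1, §5.2]. The following removes the nefness hypothesis from [T1, Corollary 1.5].

**Corollary 7.1.** Let $S$ be any smooth quasi-projective surface, and let $(\beta,w)$ be $\sigma$-primitive. Then restriction is an equivalence
$$\operatorname L(\mathfrak M_S(\beta,\chi))^\sigma_{w_\beta}\simeq\mathbb T_X^+(\beta,\chi)_{w_\beta},$$
and $\bigoplus_\chi\mathbb T_X^+(\beta,\chi)_{w_\beta}$ carries left and right actions of $\mathbb H$.

*Proof.* All components attached to unstable HN types vanish. So every restriction $\mathbb W(\Omega_n)_\delta\to\mathbb W(\Omega_0)_\delta$ is an equivalence. Thus both $\operatorname L$ and the category $\widetilde{\operatorname L}=\lim_{\mathfrak U}\operatorname L(\mathfrak U)_\delta$ of locally compact objects are equivalent to $\mathbb T^+_X$.

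The Hecke actions preserve $\widetilde{\operatorname L}$ by [T1, Proposition 2.1 and Lemmas 5.1, 5.2, 5.5], none of which assumes nefness. ∎
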